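\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\prk}{\operatorname{prk}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Diag}{\operatorname{Diag}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\lcro{\mathopen{[\![}}
\def\rcro{\mathclose{]\!]}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}

\title{On the shortest expansions of Schur matrix functionals,\\
and a nonlinear Dieudonn\'e theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

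\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be any field, and let $\widetilde{f}=\sum_{\sigma\in\mathfrak{S}_n} f(\sigma)\prod_j x_{\sigma(j),j}$ be a Schur functional with no zero coefficient. Expanding along a column writes $\widetilde{f}$ as a sum of $n$ products of multilinear forms. We determine when a shorter expansion of that kind exists: the partition rank of $\widetilde{f}$ equals $n$, unless $n\geq 4$ is even and $\widetilde{f}$ is the determinant up to a rescaling of the variables, in which case it equals $n-1$.

We also extend Dieudonn\'e's theorem on spaces of singular matrices to algebraic varieties. An irreducible variety of singular $n$ by $n$ matrices whose ideal is generated in degree at most $d$ has codimension at least $n+1-d$, and this is optimal for every $d\leq n$. Together, the two methods show that the strength of the determinant is at least $(\frac12-o(1))\sqrt{n}$.
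\end{abstract}

\section{Introduction}

\subsection{Notation}

The letter $\F$ stands for a field and $n$ for an integer greater than $1$. We write $S:=\F[x_{i,j}]_{1\leq i,j\leq n}$. For a matrix $M$, the symbols $R_i(M)$ and $C_j(M)$ stand for its $i$-th row and its $j$-th column. The entrywise product of matrices is written $A\star B$, the standard basis of $\F^n$ is $(e_1,\dots,e_n)$, the transposition of $i$ and $j$ is $\tau_{i,j}$, and $P_\sigma:=(\delta_{i,\sigma(j)})$.

The \textbf{Schur functional} of a map $f:\mathfrak{S}_n\rightarrow\F^*$ is
$$\widetilde{f}:=\sum_{\sigma\in\mathfrak{S}_n} f(\sigma)\prod_{j=1}^n x_{\sigma(j),j}\in S,$$
and its zero set in $\Mat_n(\F)$ is the \textbf{null cone} of $f$. As in \cite{dSP}, the value $0$ is never allowed for $f$, and two maps $f,f'$ are \textbf{H-equivalent} if $\widetilde{f'}(M)=\widetilde{f}(A\star M)$ identically for some $A\in\Mat_n(\F^*)$. We call $f$ \textbf{determinantal} if it is H-equivalent to the signature.

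\subsection{The problem}

Dieudonn\'e's description of the linear maps that preserve singular matrices, and de Seguins Pazzis's description of the linear maps that turn one Schur functional into another, both start from the following theorem and its case of equality.

\begin{theo}[Dieudonn\'e \cite{Dieudonne} for $f=\sgn$; de Seguins Pazzis {\cite[Section 4]{dSP}}]\label{lineartheo}
For every $f:\mathfrak{S}_n\rightarrow\F^*$, the affine subspaces of $\Mat_n(\F)$ that lie in the null cone of $f$ have codimension at least $n$.
\end{theo}

Our subject is what becomes of this statement when the equations are no longer linear. The question is closely tied to the length of expansions
\begin{equation}\label{expansion}
\widetilde{f}=g_1h_1+\cdots+g_rh_r,
\end{equation}
since the common zeros of $g_1,\dots,g_r$ lie in the null cone. Theorem \ref{lineartheo} gives $r\geq n$ when all the $g_a$'s are linear forms. Dropping that restriction leads to two standard invariants.

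\begin{Def}
The \textbf{strength} $\str\widetilde{f}$ is the least $r$ for which \eqref{expansion} holds with homogeneous factors of positive degree \cite{AH}.

The expansion is \textbf{multilinear} if, for each $a$, there is a non-empty proper subset $J_a$ of $\lcro 1,n\rcro$ such that $g_a$ is a multilinear form in the columns indexed by $J_a$, and $h_a$ is a multilinear form in the other columns. The least length of a multilinear expansion is the \textbf{partition rank} $\prk\widetilde{f}$ \cite{Naslund}.
\end{Def}

Laplace's expansion gives $\str\widetilde{f}\leq\prk\widetilde{f}\leq n$. The classical lower bound comes from the critical locus of $\widetilde{f}$: it contains the common zeros of the $2r$ factors, so $2r$ is at least its codimension. For the complex permanent, Xie \cite{Xie} has shown that this codimension is $2n$, which settles that case. For the determinant the codimension is $4$, and the method only gives $r\geq 2$.

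Lampert and Moshkovitz \cite{LM} asked whether the determinant has expansions that are shorter than Laplace's. They proved $\prk(\det_n)\geq\log_2 n+1$, and they found a multilinear expansion of $\det_4$ with three terms. The best result that we know of is the following one, which was obtained with Chern classes on $\operatorname{PGL}_n$.

\begin{theo}[Chen and Zhao \cite{ChenZhao}]
If $p$ is a prime number, then $\str(\det_p)=p$.
\end{theo}

For a general $n$, one passes to the largest prime $p\leq n$. This gives $\prk(\det_n)\geq p$. For the strength one loses a factor of the order of $n-p$, so the estimate of \cite{BHP} on prime gaps leads to a lower bound of order $n^{0.475}$.

\subsection{Main results and plan of the article}

Our first theorem gives the partition rank of every Schur functional with no zero coefficient, in every size and over every field.

\begin{theo}\label{prktheo}
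Let $f:\mathfrak{S}_n\rightarrow\F^*$. Then
$$\prk\widetilde{f}=\begin{cases}
n-1 & \text{if $n$ is even, $n\geq 4$ and $f$ is determinantal,}\\
n & \text{otherwise.}
\end{cases}$$
\end{theo}

Our second theorem concerns the determinant only. In exchange, the equations need not be multilinear or even homogeneous, and their number is arbitrary.

\begin{theo}\label{varietytheo}
Assume that $\F$ is algebraically closed. Let $V$ be an irreducible closed subvariety of $\Mat_n(\F)$ that consists of singular matrices. If the ideal of $V$ is generated by polynomials of degree at most $d$, then
$$\codim V\geq n+1-d.$$
More generally, this inequality holds if the polynomials of degree at most $d$ that vanish on $V$ have, at some point of $V$, differentials that span a space of dimension $\codim V$.
\end{theo}

The case $d=1$ is Dieudonn\'e's bound. For each $d\in\lcro 1,n\rcro$, equality holds for the variety of all matrices whose first $d$ columns are linearly dependent.

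Finally, here is what we obtain on the strength.

\begin{theo}\label{strtheo}
\begin{enumerate}[(a)]
\item If $n$ is prime, then $\str\widetilde{f}=n$ for every $f:\mathfrak{S}_n\rightarrow\F^*$.
\item Let $\det_n=\sum_{a=1}^r g_ah_a$, with homogeneous factors such that $1\leq\deg g_a\leq\deg h_a=n-\deg g_a$. If the $g_a$'s of degree less than $r$ have a common zero of rank $n-1$, and in particular if there is no such $g_a$, then $r>n/2$.
\item One has $\str(\det_n)\geq(\frac12-o(1))\sqrt{n}$, uniformly in $\F$.
\end{enumerate}
\end{theo}

Unlike the first two theorems, point (c) is presumably far from optimal. We have not been able to prove a linear lower bound on the strength for all $n$.

In Section \ref{Hilbertsection}, we find a constraint on the Hilbert series of any module supported on the null cone of $f$. It does not depend on $f$, and it takes the place of the Chern class obstruction of \cite{ChenZhao}. In Section \ref{prksection}, we convert that constraint into a covering problem for roots of unity and prove Theorem \ref{prktheo}. Section \ref{varietysection}, which can be read on its own, contains the proof of Theorem \ref{varietytheo}. The two methods are combined in Section \ref{strsection}.

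Several ideas are borrowed. Lemma \ref{finelemma} is an elementary instance of localization in equivariant K-theory. The alternative between $n$ and $n-1$ according to parity also occurs in the problem of Heged\"us and K\'arolyi \cite{HK} on covering the vertices of the permutohedron by hyperplanes; that problem, and the later work on it, suggested the use of roots of unity. The degeneration in Lemma \ref{degenerationlemma} relies on Rees valuations \cite{Rees}, in the manner of Knutson's balanced normal cones \cite{Knutson}.

\section{Modules supported on the null cone}\label{Hilbertsection}

In this section, a map $f:\mathfrak{S}_n\rightarrow\F^*$ is given.

\subsection{Three gradings}

We write degrees multiplicatively, as Laurent monomials in indeterminates $u_1,\dots,u_n,t_1,\dots,t_n$. In the \textbf{fine grading} of $S$, the variable $x_{i,j}$ has degree $u_jt_i^{-1}$. Setting all the $t_i$'s equal to $1$ gives the \textbf{column grading}. Setting moreover all the $u_j$'s equal to a single indeterminate gives the \textbf{total grading}. The polynomial $\widetilde{f}$ is homogeneous for the three of them.

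All modules are finitely generated. A graded module $N$ has a finite graded free resolution, and its \textbf{K-polynomial} $K_N$ is the alternating sum of the degrees of the basis elements in that resolution. The Hilbert series of $N$ equals $K_N/\prod_{i,j}(1-\deg x_{i,j})$, see \cite[Chapter 8]{MS}. Hence $K_N$ depends only on the Hilbert series, and it is additive on exact sequences.

We denote by $s_1,\dots,s_n$ the elementary symmetric polynomials in $n$ variables.

\subsection{Two lemmas}

\begin{lemma}\label{finelemma}
Let $N$ be a finely graded module that is annihilated by a power of $\widetilde{f}$. Then $K_N$ belongs to the ideal of $\Z[u^{\pm1},t^{\pm1}]$ generated by the elements $s_k(u)-s_k(t)$, for $1\leq k\leq n$.
\end{lemma}

\begin{proof}
Let $\sigma\in\mathfrak{S}_n$, and make $\F$ into an $S$-module by evaluating at $P_\sigma$. Coarsen the fine grading by imposing $u_j=t_{\sigma(j)}$ for all $j$. The variables that do not vanish at $P_\sigma$ now have trivial degree, so $\F$ is a graded $S$-module. Tensoring a finite graded free resolution of $N$ with $\F$ yields a complex of finite-dimensional graded vector spaces. Its homology $\operatorname{Tor}^S(N,\F)$ is annihilated by a power of $\widetilde{f}$, while $\widetilde{f}$ acts on it as the nonzero scalar $f(\sigma)$. The complex is therefore exact, and
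\begin{equation}\label{vanishing}
K_N(t_{\sigma(1)},\dots,t_{\sigma(n)};t_1,\dots,t_n)=0.
\end{equation}

Set $\Lambda:=\Z[t^{\pm1}]$, and let $B$ be the quotient of $\Lambda[u]$ by the elements $s_k(u)-s_k(t)$. Since $\Z[u]$ is free of rank $n!$ over the ring of symmetric polynomials, $B$ is free of rank $n!$ over $\Lambda$. The $u_j$'s are units in $B$, because their product is one. The substitutions $u_j\mapsto t_{\sigma(j)}$ define a homomorphism $B\rightarrow\Lambda^{n!}$. Over the fraction field of $\Lambda$ it becomes surjective by the Chinese remainder theorem, and hence bijective. As $B$ is free, the homomorphism is injective. By \eqref{vanishing}, the class of $K_N$ in $B$ is zero.
\end{proof}

\begin{lemma}\label{refinelemma}
Let $N$ be a module that is graded for the column grading, or for the total grading, and that is annihilated by $\widetilde{f}^{\,m}$. Then some finely graded module is annihilated by $\widetilde{f}^{\,m}$ and has the same Hilbert series as $N$ for the given grading.
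\end{lemma}

\begin{proof}
Write $N=L/L'$ with $L$ graded and free, and lift the degrees of a homogeneous basis of $L$ to fine degrees. Choose a total order on the fine degrees that is compatible with multiplication. For each nonzero element of $L'$ that is homogeneous for the given grading, take its nonzero component of greatest fine degree. These components span a finely graded submodule $L''$ of $L$.

In each degree of the given grading, $L''$ is the graded space associated with a finite filtration of $L'$, so it has the same dimension as $L'$. Moreover $L''$ includes $\widetilde{f}^{\,m}L$, because $L'$ does and $\widetilde{f}$ is finely homogeneous. The module $L/L''$ has the required properties.
\end{proof}

\subsection{An obstruction}

\begin{prop}\label{obstructionprop}
Let $g_1,\dots,g_r\in S$ be homogeneous for the column grading, or for the total grading, with degrees $\delta_1,\dots,\delta_r$. Assume that the ideal $(g_1,\dots,g_r)$ contains a power of $\widetilde{f}$.

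Let $z_1,\dots,z_n$ be elements of a commutative ring $R$ such that
$$\prod_{j=1}^n(T-z_j)=(T-1)^n\quad\text{in $R[T]$.}$$
In the case of the total grading, assume also that $z_1=\cdots=z_n$. Then
$$\prod_{a=1}^r\bigl(1-\delta_a(z_1,\dots,z_n)\bigr)=0.$$
\end{prop}

\begin{proof}
The homology modules $H_k$ of the Koszul complex of $(g_1,\dots,g_r)$ are annihilated by the $g_a$'s, and hence by a power of $\widetilde{f}$. By additivity,
$$\sum_k(-1)^kK_{H_k}=\prod_{a=1}^r(1-\delta_a).$$
The $z_j$'s are units, and $s_k(z)=s_k(1,\dots,1)$ for all $k$. Hence the substitution $u_j\mapsto z_j$, $t_i\mapsto 1$ annihilates the ideal of Lemma \ref{finelemma}. By Lemma \ref{refinelemma}, every $K_{H_k}$ vanishes at $(z_1,\dots,z_n)$.
\end{proof}

\section{The partition rank}\label{prksection}

\subsection{Vanishing sums of roots of unity}

Let $\mu_n$ be the set of complex $n$-th roots of unity. For $1\leq k\leq n-1$, let $\pi_k$ be the proportion of the $k$-element subsets of $\mu_n$ whose sum is zero. Note that $\pi_1=\pi_{n-1}=0$.

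\begin{lemma}\label{rootslemma}
Set $\eta:=1$ if $n$ is odd, and $\eta:=2$ if $n$ is even. Then
$$\pi_k\leq\frac{\eta}{k(n-k)+\eta}\cdot$$
\end{lemma}

\begin{proof}
Call two $k$-element subsets \emph{neighbours} if they have $k-1$ elements in common. A subset with sum zero has $k(n-k)$ neighbours, and none of them has sum zero.

Conversely, let $B$ have sum $s\neq0$. A neighbour of $B$ with sum zero is obtained by replacing some $b\in B$ with some $a\notin B$ such that $b+(-a)=s$. A nonzero sum of two complex numbers of modulus $1$ determines them up to order. So, if $(a,b)$ is one solution, the only other candidate is $(-b,-a)$, which does not lie in $\mu_n^2$ when $n$ is odd. Thus $B$ has at most $\eta$ neighbours with sum zero.

Double counting gives $k(n-k)\,\pi_k\leq\eta\,(1-\pi_k)$.
\end{proof}

\subsection{The shape of a short expansion}

\begin{prop}\label{shapeprop}
Assume that $\widetilde{f}$ has a multilinear expansion of length $r<n$. Then $n$ is even, $n\geq4$ and $r=n-1$. Moreover, there is an index $c$ such that, after exchanging $g_a$ with $h_a$ for some values of $a$, the sets $J_a$ are the pairs $\{c,j\}$ with $j\neq c$.
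\end{prop}

\begin{proof}
Let $\zeta=(\zeta_1,\dots,\zeta_n)$ be any enumeration of $\mu_n$. In the ring $\C[z]/(z^n)$, set $z_j:=1+\zeta_jz$. Then
$$\prod_{j=1}^n(T-z_j)=(T-1)^n-z^n=(T-1)^n.$$
The column degree of $g_a$ is $\prod_{j\in J_a}u_j$, and
$$1-\prod_{j\in J_a}z_j\equiv-z\sum_{j\in J_a}\zeta_j\pmod{z^2}.$$
We apply Proposition \ref{obstructionprop} and read off the coefficient of $z^r$, which is legitimate because $r<n$. This gives
$$\prod_{a=1}^r\ \sum_{j\in J_a}\zeta_j=0.$$
In other words, if $\zeta$ is chosen uniformly at random, then one of the events $E_a:=\{\sum_{j\in J_a}\zeta_j=0\}$ always occurs. Therefore
\begin{equation}\label{cover}
\sum_{a=1}^r\pi_{|J_a|}\geq1.
\end{equation}

If $n$ is odd, then Lemma \ref{rootslemma} gives $\pi_k\leq1/n$ for all $k$, contradicting \eqref{cover}. If $n=2$, then the left-hand side of \eqref{cover} is zero. Hence $n$ is even and $n\geq4$.

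For $2\leq k\leq n-2$ we have $k(n-k)\geq2(n-2)$, with equality only if $k\in\{2,n-2\}$. Hence $\pi_k\leq1/(n-1)$ for all $k$, with equality only for those two values. From \eqref{cover}, we deduce that $r=n-1$, that every $J_a$ has $2$ or $n-2$ elements, and that the events $E_a$ are pairwise disjoint.

Replacing $J_a$ with its complement does not change $E_a$, so we can assume that every $J_a$ is a pair $\{i,j\}$. Then $E_a$ is the event $\zeta_i=-\zeta_j$. Two such events can occur together if the pairs are equal or disjoint. Thus the $J_a$'s are $n-1$ distinct pairs, any two of which meet. Either they have a common element, or $n=4$ and they form a triangle. In the latter case, replacing one of them with its complement gives three pairs with a common element.
\end{proof}

\subsection{Short expansions force a determinant}

\begin{prop}\label{rigidityprop}
If $\prk\widetilde{f}<n$, then $f$ is determinantal.
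\end{prop}

\begin{proof}
By Proposition \ref{shapeprop}, $n$ is even and $n\geq4$. Permuting the columns does not affect the conclusion, so we can assume that
\begin{equation}\label{star}
\forall M\in\Mat_n(\F),\quad\widetilde{f}(M)=\sum_{j=2}^nB_j\bigl(C_1(M),C_j(M)\bigr)\,h_j(M),
\end{equation}
where $B_j$ is bilinear and $h_j$ is multilinear in the columns other than the first and the $j$-th. Until Step 4, we assume that $\F$ is infinite.

\vskip 2mm
\noindent\textbf{Step 1: For all $j\geq2$ and all $i$, the linear form $B_j(\cdot,e_i)$ is nonzero.}

Assume otherwise, and restrict \eqref{star} to the matrices whose $j$-th column is $e_i$ and whose $i$-th row is otherwise zero. The left-hand side becomes a Schur functional of order $n-1$ with no zero coefficient. On the right-hand side the $j$-th term vanishes, and every other $h_l$ becomes a multilinear form in $n-3\geq1$ columns. This is a multilinear expansion of length at most $n-2$. Since $n-1$ is odd, it contradicts Proposition \ref{shapeprop}.

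\vskip 2mm
\noindent\textbf{Step 2: Normalization.}

By Step 1, we can choose $y\in(\F^*)^n$ such that $B_j(y,e_i)\neq0$ for all $i$ and all $j\geq2$. Define $A=(a_{i,j})\in\Mat_n(\F^*)$ by $a_{i,1}:=y_i$ and $a_{i,j}:=B_j(y,e_i)^{-1}$ for $j\geq2$, and replace $\widetilde{f}$ with $M\mapsto\widetilde{f}(A\star M)$. By \eqref{star}, we now have:
\begin{itemize}
\item[$(*)$] $\widetilde{f}$ vanishes at every matrix whose first column has all entries equal to $1$ and whose other columns have sum zero.
\end{itemize}

\noindent\textbf{Step 3: The map $f$ is determinantal.}

Let $a\neq b$, and let $M=(m_{i,j})$ satisfy $R_b(M)=-R_a(M)$ and $m_{a,1}=0$. We claim that $\widetilde{f}(M)=0$. Since $\F$ is infinite, it suffices to prove this when $m_{i,1}\neq0$ for all $i\notin\{a,b\}$.

For $\varepsilon\in\F$, let $M(\varepsilon)$ be obtained from $M$ by putting $\varepsilon$ at the positions $(a,1)$ and $(b,1)$, and by putting
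$$-m_{a,j}-\varepsilon\sum_{i\notin\{a,b\}}\frac{m_{i,j}}{m_{i,1}}$$
at the position $(b,j)$, for each $j\geq2$. If $\varepsilon\neq0$, then dividing each row of $M(\varepsilon)$ by its first entry gives a matrix as in $(*)$. Since $\widetilde{f}$ is linear in each row, the polynomial $\varepsilon\mapsto\widetilde{f}(M(\varepsilon))$ vanishes on $\F^*$. Hence it vanishes at $0$, which proves the claim.

Now, let $\sigma\in\mathfrak{S}_n$ satisfy $\sigma(1)\notin\{a,b\}$. Apply the claim to the matrix obtained from $P_\sigma$ by replacing its $a$-th row with $R_a(P_\sigma)+R_b(P_\sigma)$, and its $b$-th row with the opposite of that sum. This yields $f(\tau_{a,b}\sigma)=-f(\sigma)$. Hence there are nonzero scalars $c_1,\dots,c_n$ such that $f(\sigma)=\sgn(\sigma)\,c_{\sigma(1)}$ for all $\sigma$, and $f$ is determinantal.

\vskip 2mm
\noindent\textbf{Step 4: Finite fields.}

If $\F$ is finite, the previous steps apply over its algebraic closure $\overline{\F}$. By rescaling rows and columns, we obtain
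$$f(\sigma)=\gamma\,\sgn(\sigma)\prod_ja_{\sigma(j),j},$$
where $\gamma$ and the $a_{i,j}$'s are nonzero elements of $\overline{\F}$, and $a_{i,1}=a_{1,j}=1$ for all $i,j$. Given $i,j\geq2$, choose $\sigma$ with $\sigma(1)=1$ and $\sigma(j)=i$. Then $a_{i,j}=-f(\sigma)/f(\sigma\tau_{1,j})$ belongs to $\F$. Consequently $\gamma$ also belongs to $\F$, and it can be absorbed in the first column.
\end{proof}

\subsection{Completing the proof of Theorem \ref{prktheo}}

H-equivalent maps have the same partition rank. By Propositions \ref{shapeprop} and \ref{rigidityprop}, it only remains to give a multilinear expansion of $\det_n$ of length $n-1$, for even $n\geq4$.

Let $\Omega$ be an alternating matrix with Pfaffian $1$. The matrix $N:=M^T\Omega M$ is alternating, its $(i,j)$-entry is $C_i(M)^T\Omega\,C_j(M)$, and $\det M=\Pf N$. The classical expansion of the Pfaffian along the first row reads
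$$\det M=\sum_{j=2}^n(-1)^j\,\bigl(C_1(M)^T\Omega\,C_j(M)\bigr)\,\Pf N^{(1,j)},$$
where $N^{(1,j)}$ is obtained by deleting the rows and columns of index $1$ and $j$. Its Pfaffian is a multilinear form in the $n-2$ remaining columns of $M$. This proves Theorem \ref{prktheo}.

\section{Varieties of singular matrices}\label{varietysection}

Here, $\F$ is algebraically closed, and degrees are written additively. We say that a matrix $Y$ \textbf{annihilates} a matrix $X$ if $XY^T=0$ and $Y^TX=0$. For example, the cofactor matrix of a singular matrix annihilates it. The gradient of a polynomial $g$ is the matrix $\nabla g:=(\partial g/\partial x_{i,j})$.

The core of the section is the following result.

\begin{prop}\label{annihilatorprop}
Let $V$ be an irreducible closed subvariety of $\Mat_n(\F)$, and $G:\Mat_n(\F)\rightarrow\Mat_n(\F)$ be a polynomial map of degree at most $e$. Assume that $G(M)$ annihilates $M$ for all $M\in V$, and that $G$ is not identically zero on $V$. Then
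$$\codim V\geq2(n-e)-1.$$
\end{prop}

To prove it, we degenerate the pair $(V,G)$ until it is homogeneous with respect to each row and each column. The degree bound then forces $G$ to have few nonzero rows and columns.

\subsection{A degeneration lemma}

\begin{Def}
A \textbf{system} is a triple $(A,X,Y)$ in which $A$ is an integral domain, generated as an $\F$-algebra by the entries of two matrices $X=(x_{i,j})$ and $Y=(y_{i,j})$ of $\Mat_n(A)$, such that:
\begin{enumerate}[(i)]
\item $Y$ is nonzero and annihilates $X$;
\item $A$ is integral over the subalgebra $\F[X]$ generated by the entries of $X$.
\end{enumerate}
A \textbf{weight} is a matrix $w=(\alpha_i+\beta_j)$, where the $\alpha_i$'s and $\beta_j$'s are non-negative integers. For $c\in\Q$, the system is \textbf{$(w,c)$-graded} if the $\F$-algebra $A$ has a $\Q$-grading in which each $x_{i,j}$ is homogeneous of degree $w_{i,j}$, and each $y_{i,j}$ is homogeneous of degree $c-w_{i,j}$.
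\end{Def}

Since $A$ is generated by the entries of $X$ and $Y$, any family of such gradings defines a multigrading of $A$.

\begin{lemma}\label{degenerationlemma}
Let $(A,X,Y)$ be a system and $w$ be a weight. Then there are $c\in\Q$ and a $(w,c)$-graded system $(A',X',Y')$ such that:
\begin{enumerate}[(a)]
\item $\dim A'=\dim A$;
\item if the first system is $(w',c')$-graded, then so is the second one;
\item if all the entries of $w$ equal $1$, and the $y_{i,j}$'s are polynomials of degree at most $e$ in the entries of $X$, then $c\leq e+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be an indeterminate. Set $x'_{i,j}:=t^{w_{i,j}}x_{i,j}$ and $R:=\F[t,X']\subset A[t]$. Since $R[t^{-1}]=\F[X][t^{\pm1}]$, the fraction field of $A[t]$ is a finite extension of that of $R$. The integral closure $\overline{R}$ of $R$ in this extension is a normal Noetherian domain, and $\overline{R}[t^{-1}]$ contains the $y_{i,j}$'s.

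The element $t$ is not a unit of $R$, so it is not a unit of $\overline{R}$. Let $\nu_1,\dots,\nu_k$, with $k\geq1$, be the valuations attached to the height one primes of $\overline{R}$ that contain $t$. Given $y\in\overline{R}[t^{-1}]$ and $q\in\Q$, the element $t^qy$ is integral over $R$ if and only if $q\,\nu_l(t)+\nu_l(y)\geq0$ for all $l$. Since $Y\neq0$, there is a least $c\in\Q$ for which all the elements
$$y'_{i,j}:=t^{\,c-w_{i,j}}\,y_{i,j}$$
are integral over $R$. In the situation of (c), every $t^ey_{i,j}$ belongs to $R$, whence $c-1\leq e$.

Let $m$ be a denominator of $c$, and consider
$$B:=\F[t,X',Y']\subset A[t^{\pm1/m}].$$
This is a domain of dimension $\dim A+1$, and it is finite over $R$. With $D_1:=\Diag(t^{\alpha_i})$ and $D_2:=\Diag(t^{\beta_j})$, we have
$$X'=D_1XD_2\quad\text{and}\quad Y'=t^c\,D_1^{-1}YD_2^{-1},$$
so $Y'$ annihilates $X'$.

Some entry of $Y'$ lies outside the radical of $tB$. Otherwise, there would be an integer $l\geq1$ with $(y'_{i,j})^l\in tB$ for all $i,j$. Every $t^{-1/l}y'_{i,j}$ would then be integral over $R$, contradicting the choice of $c$. Hence we can choose a prime $\mathfrak{p}$ of $B$ that is minimal over $tB$ and does not contain all the entries of $Y'$.

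Set $A':=B/\mathfrak{p}$. With the classes of $X'$ and $Y'$ it forms a system, and $\dim A'=\dim A$ by Krull's principal ideal theorem.

Finally, $B$ is graded by the exponent of $t$, and for this grading $x'_{i,j}$ and $y'_{i,j}$ have degrees $w_{i,j}$ and $c-w_{i,j}$. Any $(w',c')$-grading of $A$ also induces a grading of $B$, with $t$ of degree $0$. In each case the ideal $tB$ is homogeneous, and hence so is its minimal prime $\mathfrak{p}$. All those gradings therefore pass to $A'$.
\end{proof}

\subsection{Proof of Proposition \ref{annihilatorprop}}

The coordinate ring of $V$, together with the matrix $X$ of coordinate functions and $Y:=G(X)$, is a system. We apply Lemma \ref{degenerationlemma} first with the weight whose entries all equal $1$, and then successively with the indicator matrix of each row and of each column.

We end up with a system $(A,X,Y)$ such that $\dim A=\dim V$, and in which $A$ is multigraded. For the first grading, the $x_{i,j}$'s have degree $1$ and the $y_{i,j}$'s have a common degree $e'\leq e$. For the grading attached to the $l$-th row, $x_{i,j}$ has degree $\delta_{l,i}$ and $y_{i,j}$ has degree $\chi_l-\delta_{l,i}$, for some $\chi_l\in\Q$. The gradings attached to the columns are similar.

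\begin{claim}
The matrix $Y$ has at most $e+1$ nonzero rows and at most $e+1$ nonzero columns.
\end{claim}

\begin{proof}
Let $y:=y_{i,j}$ be nonzero. It satisfies an equation $y^m+a_1y^{m-1}+\cdots+a_m=0$ with coefficients in $\F[X]$. By taking a homogeneous component, we can assume that the multidegree of each $a_k$ is $k$ times that of $y$. Some $a_k$ is nonzero because $A$ is a domain. Hence a positive multiple of the multidegree of $y$ is the multidegree of a monomial in the entries of $X$.

The row degrees of such a monomial are non-negative, and they add up to its total degree. It follows that
$$\chi_l-\delta_{l,i}\geq0\ \text{ for all $l$,}\qquad\text{and}\qquad\sum_{l=1}^n\chi_l=e'+1\leq e+1.$$
Thus the $\chi_l$'s are non-negative, their sum is at most $e+1$, and $\chi_i\geq1$ whenever the $i$-th row of $Y$ is nonzero. This proves the statement on rows. The one on columns is proved in the same way.
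\end{proof}

Let $V'\subset\Mat_n(\F)$ be the variety with coordinate ring $\F[X]$. It has the same dimension as $V$. The points of $\operatorname{Spec}A$ at which $Y\neq0$ have a dense image in $V'$. By the claim, for each matrix $M$ in that image there are nonzero vectors $u$ and $v$, each with at most $e+1$ nonzero entries, such that $Mu=0$ and $v^TM=0$.

The pair of lines $(\F u,\F v)$ ranges over a variety of dimension at most $2e$. For each such pair, the two conditions define a linear subspace of codimension $2n-1$. Therefore $\codim V=\codim V'\geq2n-1-2e$, and Proposition \ref{annihilatorprop} is proved.

\subsection{Completing the proof of Theorem \ref{varietytheo}}

\begin{cor}\label{spancor}
Let $V$ be an irreducible closed subvariety of $\Mat_n(\F)$, and $G_1,\dots,G_s$ be polynomial maps from $\Mat_n(\F)$ to itself, of degree at most $e$. Assume that, for every $M$ in some non-empty open subset of $V$, the span of $G_1(M),\dots,G_s(M)$ contains a nonzero matrix that annihilates $M$. Then
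$$\codim V+s\geq2(n-e).$$
\end{cor}

\begin{proof}
For $\lambda\in\F^s$, set $G_\lambda:=\sum_a\lambda_aG_a$. The pairs $(M,[\lambda])\in V\times\mathbb{P}^{s-1}$ for which $G_\lambda(M)$ is nonzero and annihilates $M$ form a locally closed set. This set dominates $V$, so its dimension is at least $\dim V$. Hence its fibre over some point $[\lambda]$ has an irreducible component of dimension at least $\dim V-(s-1)$. Applying Proposition \ref{annihilatorprop} to the closure of that component and to $G_\lambda$, we find $\codim V+s-1\geq2(n-e)-1$.
\end{proof}

We can now prove Theorem \ref{varietytheo}. Set $r:=\codim V$. Since $V$ has smooth points, the first assumption of the theorem implies the second one. Thus we have polynomials $g_1,\dots,g_r$ of degree at most $d$ that vanish on $V$, and whose gradients are linearly independent on a non-empty open subset $U$ of $V$. At each point of $U$, those gradients span the space of the gradients of all polynomials that vanish on $V$, because that space has dimension at most $r$.

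Let $k<n$ be the greatest rank of a matrix in $V$. By shrinking $U$, we can assume that all its matrices have rank $k$. Let $M\in U$, and choose invertible matrices $P,Q$ such that $PMQ=I_k\oplus0$. The leading principal minor of order $k+1$ of $PXQ$ vanishes for all $X\in V$. Its gradient at $M$ is $vu^T$, where $v:=P^Te_{k+1}$ and $u:=Qe_{k+1}$. We have $Mu=0$ and $v^TM=0$, so $vu^T$ is a nonzero matrix that annihilates $M$, and it lies in the span of $\nabla g_1(M),\dots,\nabla g_r(M)$.

Corollary \ref{spancor}, applied with $s=r$ and $e=d-1$, yields $2r\geq2(n-d+1)$. This proves Theorem \ref{varietytheo}.

\section{The strength}\label{strsection}

The strength cannot increase under a field extension, so we can assume that $\F$ is algebraically closed.

\subsection{Prime orders}

\begin{lemma}\label{primelemma}
Let $p$ be a prime number, and let $f:\mathfrak{S}_p\rightarrow\F^*$. Let $g_1,\dots,g_r$ be homogeneous polynomials on $\Mat_p(\F)$, with $r<p$ and with degrees in $\lcro1,p-1\rcro$. Then they have a common zero outside the null cone of $f$.
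\end{lemma}

\begin{proof}
Otherwise, by the Nullstellensatz, $(g_1,\dots,g_r)$ contains a power of $\widetilde{f}$. In the ring $\F_p[z]/(z^p)$ we have $(T-1-z)^p=(T-1)^p$. Proposition \ref{obstructionprop} then gives
$$\prod_{a=1}^r\bigl(1-(1+z)^{\deg g_a}\bigr)=0.$$
However, the coefficient of $z^r$ in this product is $\pm\prod_a\deg g_a$, which is nonzero modulo $p$.
\end{proof}

Point (a) of Theorem \ref{strtheo} follows.

\subsection{Proof of Theorem \ref{strtheo}(b)}

Set $L:=\{a:\deg g_a<r\}$. Let $M_0$ be a matrix of rank $n-1$ at which $g_a$ vanishes for all $a\in L$. Assume for contradiction that $r\leq n/2$.

Let $V$ be an irreducible component through $M_0$ of the common zero set of the determinant and of the $g_a$'s with $a\in L$. Then $\codim V\leq|L|+1$. On $V$ we have
$$\nabla\det=\sum_{a=1}^rh_a\,\nabla g_a+\sum_{a\notin L}g_a\,\nabla h_a.$$
The left-hand side is the cofactor matrix. At each point of $V$ of rank $n-1$, it is nonzero and it annihilates that point.

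The right-hand side involves $2r-|L|$ gradients. Each of them has degree at most $n-r-1$, because $\deg g_a\leq n/2\leq n-r$ for all $a$, and $\deg h_a\leq n-r$ for all $a\notin L$. Corollary \ref{spancor} gives
$$(|L|+1)+(2r-|L|)\geq2(r+1),$$
which is absurd.

\subsection{Proof of Theorem \ref{strtheo}(c)}

We use the following form of Vinogradov's theorem \cite{MMS}: given $\theta>11/20$, every large enough odd integer $m$ is a sum of three primes that lie within $m^\theta$ of $m/3$. From a large even integer $m$, we can first subtract a prime of size $(\frac14+o(1))m$. Hence, for large $n$, we can write $n-1=p_1+\cdots+p_k$ with $k\in\{3,4\}$ and with primes such that
$$p:=\min_ip_i\geq\Bigl(\frac14-o(1)\Bigr)n.$$

Consider an expansion of $\det_n$ of length $r$, written as in point (b), and assume that $r^2<p$. Define $L$ as before. We construct matrices $M_i\in\operatorname{GL}_{p_i}(\F)$, one after the other, so that the $g_a$'s with $a\in L$ all vanish at $M_1\oplus\cdots\oplus M_i\oplus0$.

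Assume that $M_1,\dots,M_{i-1}$ have been constructed. For $a\in L$, the polynomial
$$X\in\Mat_{p_i}(\F)\longmapsto g_a(M_1\oplus\cdots\oplus M_{i-1}\oplus X\oplus0)$$
has no constant term, and its degree is less than $r$. Altogether, those polynomials have at most $r(r-1)<p_i$ nonzero homogeneous components, all with degrees in $\lcro1,p_i-1\rcro$. By Lemma \ref{primelemma}, applied to the signature, the components have an invertible common zero, which we take as $M_i$.

The matrix $M_1\oplus\cdots\oplus M_k\oplus0$ has rank $n-1$. Point (b) then gives $r>n/2$, which contradicts $r^2<p<n$. Hence $\str(\det_n)\geq\sqrt{p}$, and Theorem \ref{strtheo} is proved.

\subsection{Two open problems}

The square root in point (c) arises only from the search for a common zero of rank $n-1$. By point (b), one would get $\str(\det_n)>n/2$ if such a zero existed for every family of $r\leq n/2$ homogeneous polynomials with degrees in $\lcro1,r-1\rcro$. We do not know whether that is so. Theorem \ref{varietytheo} does not apply directly, because the scheme that those polynomials define may be non-reduced along all of its components.

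We also do not know whether Theorem \ref{varietytheo} remains true when the singular matrices are replaced with the null cone of an arbitrary map $f:\mathfrak{S}_n\rightarrow\F^*$. For $d=1$, this is Theorem \ref{lineartheo}.

\end{document}
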